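\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\N{{\mathbb N}}
\def\mH{\mathcal{H}}
\def\mT{\mathcal{T}}
\def\mM{\mathcal{M}}
\def\mA{\mathcal{A}}
\def\mD{\mathcal{D}}
\def\mP{\mathcal{P}}
\def\mG{\mathcal{G}}
\DeclareMathOperator{\dist}{dist}

\title[The range of boundedness on tent spaces]{The range of boundedness of singular integral operators on tent spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a condition for boundedness of a singular integral operator on tent spaces that is both necessary and sufficient, up to the endpoint exponents. It tests the operator between dyadic time strips, and any positive order of off-diagonal decay is allowed. For maximal regularity operators, including those of the heat and Poisson semigroups of complex elliptic operators, we find the whole range of exponents and weights, endpoints included. This range can be strictly larger than the one given by $L^q-L^2$ estimates.
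\end{abstract}

\maketitle

\section{Introduction}

Let $-L$ be the generator of a bounded analytic semigroup on $L^2(\R^n)$. The maximal regularity operator
\[
\mM_Lf(t)=\int_0^t Le^{-(t-s)L}f(s)\,ds
\]
is bounded on $\mH_\beta=L^2(\R^{n+1}_+,t^\beta dtdy)$ for every $\beta<1$. The case $\beta=0$ is de Simon's theorem; see \cite[Theorem 1.1]{akmp} for the history. Equations with rough coefficients and $L^p$ data call for the same estimate in the tent spaces $T^{p,2,m}(t^\beta dtdy)$, where $m\in\N^*$. For $0<p<\infty$ and $p=\infty$ respectively, their quasi-norms are
\[
\Big\|\Big(\int_0^\infty\!\!\int_{B(\cdot,t^{1/m})}|f|^2\,t^{\beta-\frac nm}dydt\Big)^{\frac12}\Big\|_p,
\qquad
\sup_{x,r}\Big(r^{-n}\!\int_0^{r^m}\!\!\int_{B(x,r)}|f|^2\,t^\beta dydt\Big)^{\frac12}.
\]
Throughout, we write
\[
\gamma_p=n\Big(\frac1p-\frac12\Big),\qquad \sigma=\frac{m(1-\beta)}2 .
\]

Following \cite{amp}, Auscher, Kriegler, Monniaux and Portal \cite{akmp} placed $\mM_L$ in a class $SIO^+_{m,q,M}$ of singular integral operators whose kernels have $L^q-L^2$ decay of order $M$ (see Definition \ref{def:sio}). Their main theorem, as sharpened by Auscher and Hou \cite{ah}, is the following.

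\begin{theorem}[\cite{akmp,ah}]\label{thm:old}
Let $T\in SIO^+_{m,q,M}$ with $1\le q\le2$ and $M>\frac n{2m}$, and let $\beta<1$. Then $T$ is bounded on $T^{p,2,m}(t^\beta dtdy)$ if $p\le 2$ and $\gamma_p<\min(mM,\gamma_q+\sigma)$.
\end{theorem}

This is \cite[Theorem 3.1]{akmp} when $\gamma_q+\sigma>\frac n2$; in the other case the range in \cite{akmp} is smaller. Recently, Auscher, Hou, Lorist and Ros\'en \cite{ahlr} relaxed the lower bound on $M$, allowed mixed-norm decay and a wider scale of tent spaces, and showed that their conditions are optimal for the class of operators they consider.

A range that is optimal for a class need not be the range of a given member of it. Our purpose is to find the latter, and we do so in three steps.

The first concerns all singular integral operators. Let $t_j=2^{mj}$, $I_j=(t_{j-1},t_j]$, and let $\Pi_j$ be multiplication by $1_{I_j}(t)$. We call the operators $\Pi_jT\Pi_k$, $j,k\in\Z$, the \emph{blocks} of $T$. If $T$ is bounded on a tent space, then its blocks are uniformly bounded there. The converse holds up to the endpoints.

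\begin{theorem}\label{thm:A}
Let $T\in SIO^+_{m,q,M}$ with $1\le q\le\infty$ and $M>|\gamma_q|/m$, and let $\beta<1$. The exponents $p\in(0,\infty]$ for which $T$ is bounded on $T^{p,2,m}(t^\beta dtdy)$, and those for which its blocks are uniformly bounded on this space, form two intervals with the same endpoints.
\end{theorem}

For $q=2$ any $M>0$ will do. Theorem \ref{thm:old} is a short consequence (Section \ref{sec:two}). The block condition cannot decide the endpoints themselves (Remark \ref{rem:end}).

Our second step settles the endpoints for maximal regularity operators. Let $\mD_k$ be the set of dyadic cubes of side $2^k$, and set
\[
|h|_{k,p}=\Big(\sum_{Q\in\mD_k}\|h\|_{L^2(Q)}^p\Big)^{1/p}.
\]
These are Wiener amalgam norms or, up to normalisation, the slice norms of \cite{am}.

\begin{definition}\label{def:kappa}
For $0<p\le2$, let $\kappa_L(p)$ be the supremum of all $\kappa\ge0$ for which
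\[
\|e^{-tL}h\|_2\lesssim (2^kt^{-1/m})^{\kappa}\,|h|_{k,p}\qquad(t>0,\ k\in\Z,\ h\in L^2(\R^n)).
\]
Set $\sigma_L(p)=\gamma_p-\kappa_L(p)$ for $p\le2$, and $\sigma_L(p)=0$ for $p>2$.
\end{definition}

Recall that a family $(S_t)_{t>0}$ satisfies off-diagonal estimates of order $M$, with homogeneity $m$, if $\|1_FS_t1_E\|_{2\to2}\lesssim(1+\dist(E,F)^m/t)^{-M}$ for all Borel sets $E,F$.

\begin{theorem}\label{thm:B}
Let $0<p\le\infty$ and $\beta\in\R$. Assume that $(e^{-tL})_{t>0}$ and $(tLe^{-tL})_{t>0}$ satisfy off-diagonal estimates of order $M>|\gamma_p|/m$, with homogeneity $m$, and that $\kappa_L(1)>0$. Then $\mM_L$ is bounded on $T^{p,2,m}(t^\beta dtdy)$ if and only if
\[
\frac{m(1-\beta)}2>\sigma_L(p).
\]
\end{theorem}

The condition $\kappa_L(1)>0$ serves only for necessity, and excludes degenerate cases such as $L=0$. It holds as soon as $\|e^{-tL}\|_{q\to2}\lesssim t^{-\gamma_q/m}$ for one $q\in[1,2)$. In particular the theorem applies, with $m=2$ and for all $p$, to every $L=-{\rm div}\,A\nabla$ with a bounded, measurable, complex, uniformly elliptic matrix $A$.

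The third step concerns the Poisson semigroup of such an operator. Its decay has order $1$ only, and this creates a second obstruction.

\begin{theorem}\label{thm:C}
Let $L=-{\rm div}\,A\nabla$, $0<p\le\infty$ and $\beta\in\R$. Then $\mM_{\sqrt L}$ is bounded on $T^{p,2,1}(t^\beta dtdy)$ if and only if
\[
\sigma_L(p)<\min\Big(1,\frac{1-\beta}2\Big)\quad\text{and, in case } p>2,\quad \sigma_{L^*}(p')<1 .
\]
Here $\sigma_L$ and $\sigma_{L^*}$ are computed with $m=2$.
\end{theorem}

Let us compare with what was known for these operators. Let $p_-(L)$ be the infimum of the $p\ge1$ for which $e^{-tL}$ is uniformly bounded on $L^p$. By \cite{ah}, and by Huang \cite{huang1} for $\beta=0$, $\mM_L$ is bounded on $T^{p,2,2}(t^\beta dtdy)$ when $\beta<1$ and
\[
p>p_L(\beta):=\frac{np_-(L)}{n+(1-\beta)p_-(L)} .
\]
This is the range that $L^q-L^2$ decay yields, and it is sharp for the Laplacian. It is not the true range in general.

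\begin{proposition}\label{prop:better}
Let $L=-{\rm div}\,A\nabla$.
\begin{enumerate}
\item If $\kappa_L(1)=\gamma_{p_-(L)}$, then for every $\beta<1$ the range of $\mM_L$ is exactly $p>p_L(\beta)$. Otherwise, for every $\beta<1$ it contains a neighbourhood of $p_L(\beta)$. The second case occurs in every dimension $n\ge4$.
\item Let $n\ge4$ and $\varepsilon>0$. There is an $L$ with $p_L(0)>\frac{6n}{5n+6}-\varepsilon$ such that $\mM_L$ is bounded on $T^{p,2,2}(dtdy)$, and $\mM_{\sqrt L}$ on $T^{p,2,1}(t^{-1}dtdy)$, for all $p\in[\frac{2n}{2n+1},\infty]$.
\end{enumerate}
\end{proposition}

Note that $\frac{6n}{5n+6}>1$ for $n\ge7$. We also obtain the optimal form of \cite[Propositions 1.6 and 1.7]{akmp}. The point here is the ``only if'' part; for sufficient conditions see \cite{ah,ahlr,huang1}.

\begin{proposition}\label{prop:universal}
Let $n\ge3$, $0<p\le\infty$ and $\beta<1$.
\begin{enumerate}
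\item $\mM_{-{\rm div}A\nabla}$ is bounded on $T^{p,2,2}(t^\beta dtdy)$ for every elliptic $A$ if and only if $\frac1p\le\frac12+\frac{2-\beta}n$.
\item $\mM_{\sqrt{-{\rm div}A\nabla}}$ is bounded on $T^{p,2,1}(t^{-1}dtdy)$ for every elliptic $A$ if and only if $|\frac1p-\frac12|\le\frac2n$.
\end{enumerate}
\end{proposition}

Several ideas below come from elsewhere. Dyadic Whitney decompositions are also the starting point of \cite{ahlr}, and Calder\'on--Zygmund decompositions in tent spaces were developed in \cite{huang2}. The endpoint argument of Section \ref{sec:max} is modelled on the Datko--Pazy theorem \cite{datko,pazy}. For $p\le1$, $\kappa_L(p)$ is a Morrey exponent of the adjoint semigroup, akin to the Dirichlet property of \cite{at}. Section \ref{sec:poisson} rests on the anti-locality of square roots \cite{sg}, which we make uniform in the coefficients by a moment argument like the one in \cite{fgku}.

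\section{Singular integral operators}

\subsection{Dyadic setup}

Fix $m$ and $\beta$, and write $\mT^p=T^{p,2,m}(t^\beta dtdy)$. Distances in $\R^n$ are taken in the supremum norm. We say that an operator is bounded on $\mT^p$ if the a priori inequality holds for $L^2$ functions with compact support in $\R^{n+1}_+$. By truncation and Fatou's lemma, it then holds for $L^2$ functions supported in finitely many strips $I_j\times\R^n$. For $1\le p<\infty$, the dual of $\mT^p$ with respect to the inner product of $\mH_\beta$ is $\mT^{p'}$ \cite{cms}. Adjoints of operators on the half-space refer to this inner product.

For $Q\in\mD_j$ let $f_Q=\|1_{I_j\times Q}f\|_{\mH_\beta}$, and set
\[
\mA f=\Big(\sum_{j}\sum_{Q\in\mD_j}\frac{f_Q^2}{|Q|}1_Q\Big)^{1/2},\qquad [f]_{j,p}=\Big(\sum_{Q\in\mD_j}f_Q^p\Big)^{1/p}.
\]
For $p<\infty$, $\|\mA f\|_p$ is equivalent to the quasi-norm of $\mT^p$, by change of aperture \cite{cms} and the Fefferman--Stein maximal inequality. We use it from now on. Then
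\begin{equation}\label{eq:strip}
\|\Pi_jf\|_{\mT^p}=2^{j\gamma_p}[f]_{j,p},
\end{equation}
and the two sides are comparable if $p=\infty$. For $p\le2$, the inclusion $\ell^p\subset\ell^2$ and the inequalities of Minkowski and Cauchy--Schwarz give
\begin{gather}
\Big(\sum_j\|\Pi_jf\|_{\mT^p}^2\Big)^{1/2}\le\|f\|_{\mT^p}\le\Big(\sum_j\|\Pi_jf\|_{\mT^p}^p\Big)^{1/p},\label{eq:sandwich}\\
\int_{I_k}|f(s)|_{k,p}\,ds\lesssim2^{k\sigma}\Big(\int_{I_k}|f(s)|^2_{k,p}\,s^\beta ds\Big)^{1/2}\le2^{k\sigma}[f]_{k,p}.\label{eq:time}
\end{gather}

Two dyadic cubes of equal size are \emph{neighbours} if their closures meet. Let $\mP_{l,0}$ be the set of pairs $(P,P')$ of neighbours in $\mD_l$. For $i\ge1$, let $\mP_{l,i}$ be the set of pairs in $\mD_{l+i-1}$ that are not neighbours but whose parents are. For fixed $l$, the products $P\times P'$ partition $\R^n\times\R^n$. In $\mP_{l,i}$ a cube has at most $6^n$ partners, $P\cup P'$ has diameter at most $2^{l+i+1}$, and $\dist(P,P')\ge2^{l+i-1}$ if $i\ge1$.

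\begin{lemma}\label{lem:pairs}
Let $0<p\le2$, $N>\gamma_p$ and $j,k\le l$. Let $S$ be bounded on $L^2(\R^n)$, with $\|1_PS1_{P'}h\|_2\le C2^{-iN}|1_{P'}h|_{k,p}$ for all $i\ge0$ and $(P,P')\in\mP_{l,i}$. Then
\[
|Sh|_{j,p}\lesssim C2^{(l-j)\gamma_p}|h|_{k,p}.
\]
The same holds for a block $S=\Pi_jT\Pi_k$, with the norms of $\mH_\beta$ and $[\,\cdot\,]$ in place of those of $L^2$ and $|\cdot|$.
\end{lemma}

\begin{proof}
H\"older's inequality gives $|1_Pg|_{j,p}\le2^{(l+i-j)\gamma_p}\|g\|_2$. As the number of partners is bounded, $\sum_{\mP_{l,i}}1_PS1_{P'}$ satisfies the asserted bound with the extra factor $2^{-i(N-\gamma_p)}$. Now sum over $i$.
\end{proof}

\begin{definition}
A bounded operator $T$ on $\mH_\beta$ is \emph{almost diagonal} if, for some $\varepsilon>0$,
\[
\|1_P\Pi_jT\Pi_k1_{P'}\|_{\mH_\beta\to\mH_\beta}\lesssim2^{-\varepsilon(|j-k|+i)}\qquad\big(j,k\in\Z,\ i\ge0,\ (P,P')\in\mP_{\max(j,k),i}\big).
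\]
\end{definition}

\subsection{Concrete situation}

We use the class of \cite{akmp} with the representation formula as corrected in \cite{ah}.

\begin{definition}\label{def:sio}
Let $1\le q\le\infty$ and $M>|\gamma_q|/m$. A bounded operator $T$ on $\mH_0$ belongs to $SIO^+_{m,q,M}$ if there is a strongly measurable family $(K(t,s))_{0<s<t}$ of operators on $L^2(\R^n)$, of norm $O((t-s)^{-1})$, with two properties. First,
\[
\|1_FK(t,s)1_E\|\lesssim(t-s)^{-1-|\gamma_q|/m}\Big(1+\frac{\dist(E,F)^m}{t-s}\Big)^{-M},
\]
where the norm is from $L^q$ to $L^2$ if $q\le2$, and from $L^2$ to $L^q$ if $q\ge2$. Second, $Tf(t,y)=\int_0^t(K(t,s)f(s))(y)\,ds$ almost everywhere outside $I\times E$, whenever $f\in\mH_0$ is supported in a closed bounded product set $I\times E$.
\end{definition}

Such a $T$ is bounded on $\mH_\beta$ for $\beta<1$ \cite[Theorem 2.2]{akmp}, and $\Pi_jT\Pi_k=0$ for $j<k$. If $(tLe^{-tL})$ satisfies off-diagonal estimates of order $M>0$, then $\mM_L\in SIO^+_{m,2,M}$. To get the representation, apply $\mM_L$ to $e^{-\varepsilon L}f$ and let $\varepsilon\to0$.

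By \eqref{eq:time} and $\|t_j^{-1}1_{I_j}\|_{L^2(t^\beta dt)}\eqsim2^{-j\sigma}$, we have the following rule. Let $q\le2$, $k\le j$ and $(P,P')\in\mP_{j,i}$, with $i\ge1$ or $j\ge k+2$. If $\|1_PK(t,s)1_{P'}h\|_2\le Ct_j^{-1}|1_{P'}h|_{k,q}$ for $t\in I_j$ and $s\in I_k$, $s<t$, then
\begin{equation}\label{eq:rule}
\|1_P\Pi_jT\Pi_k1_{P'}f\|_{\mH_\beta}\lesssim C2^{-(j-k)\sigma}[1_{P'}f]_{k,q}.
\end{equation}

\begin{lemma}\label{lem:sio}
Let $T\in SIO^+_{m,q,M}$ and $\beta<1$. Then $T$ is almost diagonal. If $q\le2$, $k\le j$ and $(P,P')\in\mP_{j,i}$, then
\begin{equation}\label{eq:sio}
\|1_P\Pi_jT\Pi_k1_{P'}f\|_{\mH_\beta}\lesssim2^{-imM}2^{-(j-k)(\sigma+\gamma_q)}[1_{P'}f]_{k,q}.
\end{equation}
\end{lemma}

\begin{proof}
Let $q\le2$, so that $\|h\|_q\le2^{k\gamma_q}|h|_{k,q}$. If $j\ge k+2$, then $t-s\eqsim t_j$ and \eqref{eq:rule} gives \eqref{eq:sio}. If $j\le k+1$ and $i=0$, use the boundedness of $T$ on $\mH_\beta$. If $j\le k+1$ and $i\ge1$, then
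\[
\|1_PK(t,s)1_{P'}h\|_2\lesssim(t-s)^{-1+M-\gamma_q/m}\,2^{-(j+i)mM}2^{k\gamma_q}|1_{P'}h|_{k,q}.
\]
The power of $t-s$ has integral $O(2^{j(mM-\gamma_q)})$ over $(0,t_j)$. Young's inequality and the second inequality in \eqref{eq:time} give \eqref{eq:sio}.

Since $[1_{P'}f]_{k,q}\le2^{(j+i-k)\gamma_q}\|f\|_{\mH_\beta}$, the operator in \eqref{eq:sio} has norm $O(2^{-i(mM-|\gamma_q|)}2^{-(j-k)\sigma})$ on $\mH_\beta$. For $q>2$, the same three cases give this last bound, using $\|1_Pg\|_2\le2^{(j+i)|\gamma_q|}\|g\|_q$.
\end{proof}

\section{Role of the blocks}

In view of Lemma \ref{lem:sio}, Theorem \ref{thm:A} is contained in the next statement. It involves neither a kernel nor a direction of time.

\begin{theorem}\label{thm:blocks}
Let $T$ be almost diagonal and $0<p_0\le\infty$. If the blocks of $T$ are uniformly bounded on $\mT^{p_0}$, then $T$ is bounded on $\mT^p$ for all $p$ strictly between $p_0$ and $2$.
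\end{theorem}

\begin{proof}
The adjoint of $T$ is almost diagonal, so by duality we may assume $p_0<p<2$. Fix $r\in(p_0,p)$. Write $\Pi_jT\Pi_k=\sum_{i\ge0}T_{j,k,i}$ with
\[
T_{j,k,i}=\sum_{(P,P')\in\mP_{\max(j,k),i}}1_P\Pi_jT\Pi_k1_{P'}.
\]
By \eqref{eq:strip} and the bound on the number of partners, $T_{j,k,i}$ has norm $O(1)$ on $\mT^{p_0}$ and $O(2^{-\varepsilon(|j-k|+i)})$ on $\mT^2$. It acts between two Hilbert-valued sequence spaces, and $\gamma_p$ is affine in $1/p$. So the Marcinkiewicz theorem gives $\delta>0$ with
\begin{equation}\label{eq:pieces}
\|T_{j,k,i}\|_{\mT^r\to\mT^r}\lesssim2^{-\delta(|j-k|+i)}.
\end{equation}

Let $f\in L^2$ have compact support, and let $\lambda>0$. The set $\Omega=\{\mA f>\lambda\}$ is a finite union of dyadic cubes. Let $Q$ run over the maximal ones, with side $\ell(Q)$, and put
\[
b^Q=1_{(0,\ell(Q)^m]\times Q}f,\qquad b=\sum_Qb^Q,\qquad g=f-b,\qquad\Omega^*=\bigcup_Q3Q.
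\]
Then $\mA b^Q\le1_Q\mA f$. Also $\mA g\le\min(\mA f,\lambda)$. Indeed, the dyadic cubes $R\ni x$ with $g_R\ne0$ form a finite chain, and the smallest contains a point $x'\notin\Omega$; thus $\mA g(x)\le\mA f(x')\le\lambda$.

Fix $d\in\Z$ and $i\ge0$, and set $u=|d|+i+1$. If $\ell(Q)<2^k$, then $\Pi_kb^Q=0$. If $\ell(Q)>2^{k+u}$, then $\mA(T_{k+d,k,i}b^Q)$ vanishes outside $3Q$, because each set $P\cup P'$ involved has diameter at most $2^{k+u}$. Hence, by $r\le2$ and \eqref{eq:pieces},
\begin{align*}
\int_{\R^n\setminus\Omega^*}\mA\Big(\sum_kT_{k+d,k,i}b\Big)^r
&\le\sum_k\Big\|T_{k+d,k,i}\sum_{2^k\le\ell(Q)\le2^{k+u}}b^Q\Big\|_{\mT^r}^r\\
&\lesssim2^{-r\delta u}\sum_k\sum_{2^k\le\ell(Q)\le2^{k+u}}\int_Q(\mA f)^r
\le(u+1)2^{-r\delta u}\int_\Omega(\mA f)^r.
\end{align*}
Summing over $d$ and $i$ gives $\int_{\R^n\setminus\Omega^*}(\mA Tb)^r\lesssim\int_\Omega(\mA f)^r$. We also have $|\Omega^*|\le3^n|\Omega|$ and $\|\mA Tg\|_2\lesssim\|\mA g\|_2$. Therefore
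\[
|\{\mA Tf>2\lambda\}|\lesssim\lambda^{-2}\int\min(\mA f,\lambda)^2+\lambda^{-r}\int_{\{\mA f>\lambda\}}(\mA f)^r.
\]
As $r<p<2$, integration against $\lambda^{p-1}d\lambda$ yields $\|\mA Tf\|_p\lesssim\|\mA f\|_p$.
\end{proof}

\section{Role of two-scale decay}\label{sec:two}

The following criterion is how we apply Theorem \ref{thm:blocks}. The input is measured at its own scale, and the rate $a$ is not tied to the exponent $q$.

\begin{proposition}\label{prop:two}
Let $T$ be bounded on $\mH_\beta$, $0<q\le2$, $\min(a,N)>\gamma_q$ and $\varepsilon>0$. Set $\omega(d)=2^{-ad}$ for $d\ge0$ and $\omega(d)=2^{\varepsilon d}$ for $d<0$. Assume that, for all $j,k,i$ and $(P,P')\in\mP_{\max(j,k),i}$,
\[
\|1_P\Pi_jT\Pi_k1_{P'}f\|_{\mH_\beta}\lesssim2^{-iN}\omega(j-k)[1_{P'}f]_{k,q}.
\]
Then $T$ is bounded on $\mT^p$ whenever $p\le2$ and $\gamma_p<\min(a,N)$.
\end{proposition}

\begin{proof}
Let $l=\max(j,k)$. As $[1_{P'}f]_{k,q}\le2^{(l+i-k)\gamma_q}\|f\|_{\mH_\beta}$, $T$ is almost diagonal. Choose $p_0<\min(p,q)$ with $\gamma_{p_0}<\min(a,N)$. Then $[\,\cdot\,]_{k,q}\le[\,\cdot\,]_{k,p_0}$, so Lemma \ref{lem:pairs} and \eqref{eq:strip} give
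\begin{equation}\label{eq:blockbound}
\|\Pi_jT\Pi_k\|_{\mT^{p_0}\to\mT^{p_0}}\lesssim2^{(l-k)\gamma_{p_0}}\omega(j-k)\le1.
\end{equation}
Theorem \ref{thm:blocks} applies.
\end{proof}

With \eqref{eq:sio}, this proves Theorem \ref{thm:old} for all $M>\gamma_q/m$. For small $M$ compare \cite{ahlr}; we claim no novelty for this consequence.

\begin{remark}\label{rem:end}
The bound \eqref{eq:blockbound} persists if $\gamma_{p_0}=a<N$. For $\mM_{-\Delta}$ we may take $q=1$ and $a=\sigma+\frac n2$, so its blocks are uniformly bounded at $p_0=\frac n{n+\sigma}$. The operator itself is unbounded there, by Theorem \ref{thm:B} and Lemma \ref{lem:kappa} below. Thus Theorem \ref{thm:blocks} fails for $p=p_0$.
\end{remark}

\section{Maximal regularity operators}\label{sec:max}

\subsection{Decay of the semigroup}

In this section $(e^{-tL})$ and $(tLe^{-tL})$ satisfy off-diagonal estimates of order $M>0$, with homogeneity $m$. For $0<p\le2$ and $d\in\Z$, let
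\[
\Theta_p(d)=\sup\big\{\|e^{-t_{k+d}L}h\|_2:\ k\in\Z,\ |h|_{k,p}\le1\big\}.
\]
This sequence is bounded, and $\kappa_L(p)$ is the supremum of the $\kappa\ge0$ with $\Theta_p(d)\lesssim2^{-d\kappa}$. For $l<j$ we have $t_j-t_l\ge t_{j-1}$, whence
\begin{equation}\label{eq:chain}
\|e^{-t_jL}h\|_2\lesssim\Theta_p(j-l-1)\,|e^{-t_lL}h|_{l,p}.
\end{equation}

\begin{lemma}\label{lem:kappa}
\begin{enumerate}
\item For $p\le1$, $\Theta_p(d)=\sup_k\sup_{Q\in\mD_k}\|e^{-t_{k+d}L}1_Q\|_{2\to2}$.
\item $\kappa_L(p)$ is a nondecreasing concave function of $1/p$, and $0\le\kappa_L(p)\le\gamma_p$.
\item If $1\le q\le2$ and $\|e^{-tL}\|_{q\to2}\lesssim t^{-\gamma_q/m}$, then $\kappa_L(q)=\gamma_q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (1) is the triangle inequality. Monotonicity is clear. Concavity follows from interpolation for $1\le p\le2$, and $\kappa_L$ is constant for $p\le1$. For $h=1_{[0,1)^n}$ and $k\le0$ we have $|h|_{k,p}=2^{-k\gamma_p}$, while $e^{-tL}h\ne0$ for small $t$. This gives $\kappa_L(p)\le\gamma_p$. Item (3) follows from $\|h\|_q\le2^{k\gamma_q}|h|_{k,q}$.
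\end{proof}

In particular, $\kappa_L(1)>0$ implies $\kappa_L(p)>0$ for all $p<2$. It also implies that $e^{-tL}\to0$ strongly as $t\to\infty$.

The next lemma combines decay in time with decay in space at no loss in the rate. This is essential at the endpoint.

\begin{lemma}\label{lem:loc}
Let $0<N'<N<mM$. Let $h\in L^2$ be supported in $E$, and $\rho=\dist(\cdot,E)$. If $S=e^{-t_jL}$, or $S=tLe^{-tL}$ with $t\eqsim t_j$, then
\[
\|(1+2^{-j}\rho)^NSh\|_2\lesssim\sum_{l\le j}2^{-(j-l)N'}\|e^{-t_lL}h\|_2.
\]
\end{lemma}

\begin{proof}
Let $S_t$ be $e^{-tL}$ or $tLe^{-tL}$. For $t\lesssim r^m$ we first claim that
\begin{equation}\label{eq:weight}
\|(1+\rho/r)^NS_tg\|_2\lesssim\|(1+\rho/r)^Ng\|_2 .
\end{equation}
Let $E_0=\{\rho<r\}$ and $E_a=\{2^{a-1}r\le\rho<2^ar\}$ for $a\ge1$. The quantity $2^{(a-b)N}\|1_{E_a}S_t1_{E_b}\|$ is $O(2^{-(a-b)(mM-N)})$ if $a\ge b+2$, and $O(2^{(a-b)N})$ otherwise. So \eqref{eq:weight} follows from Young's inequality.

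Set $v_l=\|(1+2^{-l}\rho)^Ne^{-t_lL}h\|_2$. By \eqref{eq:weight}, $v_l\lesssim\|h\|_2$ for all $l$. For any integer $b\ge1$, \eqref{eq:weight} also gives
\[
v_l\lesssim\|(1+2^{-l}\rho)^Ne^{-t_{l-b}L}h\|_2\le C\big(2^{-bN}v_{l-b}+\|e^{-t_{l-b}L}h\|_2\big),
\]
with constants independent of $b$. Choose $b$ so large that the resulting coefficient of $v_{l-b}$ is at most $2^{-bN'}$, and iterate. This settles the case $S=e^{-t_jL}$. In the other case, write $t=\tau+t_{j'}$ with $j'\le j$ and $\tau\eqsim t_{j'}\eqsim t_j$, and apply \eqref{eq:weight} to $\tau Le^{-\tau L}$.
\end{proof}

We record two consequences. If $0\le\kappa<N<mM$ and $\Theta_p(e)\le B2^{-e\kappa}$ for all $e\le j-k$, then, for $S$ as in the lemma,
\begin{equation}\label{eq:joint}
\|1_FS1_Eh\|_2\lesssim B\,2^{-(j-k)\kappa}\big(1+2^{-j}\dist(E,F)\big)^{-N}|1_Eh|_{k,p}.
\end{equation}
If $\max(N',\gamma_p)<mM$ and $d\ge0$, then Lemmas \ref{lem:loc} and \ref{lem:pairs} give
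\begin{equation}\label{eq:psi}
|e^{-t_{k+d}L}h|_{k+d,p}\lesssim\sum_{e\le d}2^{-(d-e)N'}\Theta_p(e)\,|h|_{k,p}.
\end{equation}

\begin{lemma}\label{lem:self}
Let $\kappa>0$ and $\max(\kappa,\gamma_p)<mM$. If $\theta(d):=2^{d\kappa}\Theta_p(d)\to0$ as $d\to+\infty$, then $\kappa_L(p)>\kappa$.
\end{lemma}

\begin{proof}
The sequence $\theta$ is bounded on $\Z$. By \eqref{eq:psi} with $N'>\kappa$, we have $2^{d\kappa}|e^{-t_{k+d}L}h|_{k+d,p}\le\eta(d)|h|_{k,p}$, where $\eta(d)\to0$. By \eqref{eq:chain}, $\theta(d+e+1)\le C\eta(d)\theta(e)$ for $d,e\ge0$. Fix $d$ with $C\eta(d)\le\frac12$. Then $\theta$ decays geometrically.
\end{proof}

\subsection{The range of boundedness}

Necessity in Theorem \ref{thm:B} comes from the two lemmas below. The first uses no off-diagonal estimate, and will serve again for $\sqrt L$.

\begin{lemma}\label{lem:nec}
Let $-\Lambda$ generate a bounded analytic semigroup on $L^2(\R^n)$ that tends strongly to $0$ at infinity. If $\mM_\Lambda$ is bounded on $\mT^p$, then $\sigma>0$. If moreover $p<2$ and $\kappa:=\gamma_p-\sigma>0$, then
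\begin{gather}
\sum_{j\ge k}4^{(j-k)\kappa}\|e^{-t_j\Lambda}h\|_2^2\lesssim|h|_{k,p}^2,\label{eq:N1}\\
2^{j\kappa}\Big\|e^{-t_j\Lambda}\sum_{k<j}h_k\Big\|_2\lesssim\Big(\sum_{k<j}2^{k\kappa p}|h_k|_{k,p}^p\Big)^{1/p}\label{eq:N2}
\end{gather}
for all $h\in L^2$ and all finite families $(h_k)$ in $L^2$.
\end{lemma}

\begin{lemma}\label{lem:datko}
Let $p<2$, $\gamma_p<mM$ and $\kappa>0$. If \eqref{eq:N1} and \eqref{eq:N2} hold with $\Lambda=L$, then $\kappa_L(p)>\kappa$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Suppose that $\mM_L$ is bounded. Then $\sigma>0$, which is all that is asserted for $p\ge2$. Let $p<2$. We must show $\kappa_L(p)>\gamma_p-\sigma$. This is clear if $\gamma_p\le\sigma$, and otherwise follows from the two lemmas.

Conversely, let $\sigma>\sigma_L(p)$. Then $\beta<1$, which settles $p=2$. For $p<2$, choose $0<\kappa<\kappa_L(p)$ with $\sigma+\kappa>\gamma_p$, and $N\in(\gamma_p,mM)$. The hypothesis of Proposition \ref{prop:two} holds with $q=p$ and $a=\sigma+\kappa$. For $j\ge k+2$ it follows from \eqref{eq:joint} and \eqref{eq:rule}. For $j\le k+1$ it follows from \eqref{eq:sio} with $q=2$.

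For $p>2$, transpose \eqref{eq:sio} with $q=2$. This shows that the adjoint of $\mM_L$ satisfies the hypothesis of Proposition \ref{prop:two} with $q=2$, $N=mM$, $\varepsilon=\sigma$ and any $a$. As $\gamma_{p'}=|\gamma_p|<mM$, it is bounded on $\mT^{p'}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:nec}]
We test on finite sums $f=\sum_k|I_k|^{-1}1_{I_k}(t)h_k(y)$.

Suppose $\sigma\le0$. Take $h_k=h=1_{[0,1)^n}$ for $-J\le k\le-1$, and $h_k=0$ otherwise. Then $(\mA f)^2\lesssim\sum_k4^{-k\sigma}h\le Jh$, so $\|f\|_{\mT^p}\lesssim\sqrt J$, also for $p=\infty$. For $1<t<2$ we have $\mM_\Lambda f(t)=J\Lambda e^{-t\Lambda}h+O(1)$ in $L^2$. The function $\Lambda e^{-t\Lambda}h$ does not vanish identically on $(1,2)$, since otherwise $e^{-t\Lambda}h$ would be constant by analyticity. Tent space norms control $L^2$ norms on compact sets, so $J\lesssim\sqrt J$, which is absurd.

Now let $p<2$ and $\kappa>0$, and suppose $h_k=0$ for $k\ge j_0$. Let $u(t)=\int_0^te^{-(t-s)\Lambda}f(s)\,ds$. For $t\ge t_{j_0}$ we have $u'=-\mM_\Lambda f$, and $u(t)\to0$ at infinity. So for $j\ge j_0$, by \eqref{eq:time} and \eqref{eq:strip},
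\[
\|u(t_j)\|_2\le\sum_{l>j}\int_{I_l}\|\mM_\Lambda f(t)\|_2\,dt\lesssim\sum_{l>j}2^{-l\kappa}\|\Pi_l\mM_\Lambda f\|_{\mT^p}.
\]
Also $\|\Pi_kf\|_{\mT^p}\eqsim2^{k\kappa}|h_k|_{k,p}$. Young's inequality and \eqref{eq:sandwich} yield
\begin{equation}\label{eq:u}
\Big(\sum_{j\ge j_0}4^{j\kappa}\|u(t_j)\|_2^2\Big)^{1/2}\lesssim\Big(\sum_k2^{k\kappa p}|h_k|^p_{k,p}\Big)^{1/p}.
\end{equation}
By analyticity, for $j\ge j_0$,
\begin{equation}\label{eq:compare}
\Big\|u(t_j)-e^{-t_j\Lambda}\sum_kh_k\Big\|_2\lesssim\sum_k2^{-(j-k)}\|e^{-t_{j-2}\Lambda}h_k\|_2 .
\end{equation}
Take a single $h_k=h$ and set $a_j=2^{(j-k)\kappa}\|e^{-t_j\Lambda}h\|_2$. For $j-k$ larger than a fixed constant, \eqref{eq:compare} gives $a_j\le2^{(j-k)\kappa}\|u(t_j)\|_2+\frac12a_{j-2}$. The finitely many earlier terms are $O(\|h\|_2)$. Taking $\ell^2$ norms over finite ranges of $j$, and using \eqref{eq:u}, we get \eqref{eq:N1}. Finally, \eqref{eq:N1} bounds the right side of \eqref{eq:compare} by $C2^{-j\kappa}\sup_k2^{k\kappa}|h_k|_{k,p}$. So \eqref{eq:u} with $j_0=j$ gives \eqref{eq:N2}.
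\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:datko}]
By \eqref{eq:N1}, $\theta(d)=2^{d\kappa}\Theta_p(d)$ is bounded. Hence $\kappa\le\gamma_p<mM$, and by Lemma \ref{lem:self} it suffices to show $\theta(d)\to0$. Let $|h|_{k,p}=1$ and $j=k+d$, with $d\ge1$.

Suppose $p>1$. Put $h_l=e^{-t_lL}h$ for $k\le l<j$. By \eqref{eq:psi}, $2^{l\kappa}|h_l|_{l,p}\lesssim2^{k\kappa}$. By analyticity,
\[
\Big\|e^{-t_jL}\sum_lh_l-d\,e^{-t_jL}h\Big\|_2\lesssim\sum_l\frac{t_l}{t_j}\|e^{-t_{j-1}L}h\|_2\lesssim2^{-d\kappa}.
\]
Thus \eqref{eq:N2} gives $d\,\theta(d)\lesssim d^{1/p}$, and $\theta(d)\to0$.

Suppose $p\le1$. By Lemma \ref{lem:kappa} we may assume that $h$ is supported in one cube $Q\in\mD_k$. Choose $\gamma_p<N'<N<mM$. For $l\ge k$, H\"older's inequality gives $|g|_{l,p}\lesssim\|(1+2^{-l}\dist(\cdot,Q))^Ng\|_2$. Lemma \ref{lem:loc}, \eqref{eq:N1} and Young's inequality then show that
\[
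\sum_{l\ge k}4^{(l-k)\kappa}|e^{-t_lL}h|_{l,p}^2\lesssim1.
\]
One of the terms with $k\le l<j$ is $O(1/d)$. Using this $l$ in \eqref{eq:chain}, we obtain $\theta(d)\lesssim d^{-1/2}$.
\end{proof}

\section{Elliptic operators}\label{sec:poisson}

From now on $L=-{\rm div}\,A\nabla$, and $\Theta_p$, $\kappa_L$, $\sigma_L$ refer to $m=2$. We use the following facts from \cite{memoir}. The operator $L$ has a bounded $H^\infty$ calculus of angle less than $\pi/2$, and $e^{-tL}$ is a contraction on $L^2$. Both $1_Fe^{-tL}1_E$ and $1_FtLe^{-tL}1_E$ have norm $O(e^{-c\dist(E,F)^2/t})$. The number $p_-(L)$ is also the infimum of the $q\in[1,2]$ with $\|e^{-tL}\|_{q\to2}\lesssim t^{-\gamma_q/2}$. It equals $1$ if $n\le2$, and $p_-(L)<\frac{2n}{n+2}$ if $n\ge3$. By \cite[(1.7)]{hmm}, which builds on an example of Frehse, $p_-(L)$ can be arbitrarily close to $\frac{2n}{n+2}$ when $n\ge3$. Lemma \ref{lem:kappa} gives
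\begin{equation}\label{eq:lower}
\kappa_L(p)\ge\min(\gamma_p,\gamma_{p_-(L)})>0\qquad(0<p<2).
\end{equation}

\subsection{The Poisson semigroup}

Here the tent spaces have $m=1$. We use the subordination formulas
\[
e^{-t\sqrt L}=\frac t{2\sqrt\pi}\int_0^\infty e^{-\frac{t^2}{4s}}e^{-sL}\frac{ds}{s^{3/2}},\qquad
\sqrt Le^{-t\sqrt L}=\frac2{\sqrt\pi}\int_0^\infty e^{-\frac{t^2}{4r^2}}r^2Le^{-r^2L}\frac{dr}{r^2}.
\]
Set $G_k=2^{1-k}\int_0^{2^{k-1}}e^{-t\sqrt L}dt$. The second obstruction in Theorem \ref{thm:C} is isolated in the next statement.

\begin{proposition}\label{prop:G}
Let $0<p<2$. If $|G_kh|_{k,p}\le C_G|h|_{k,p}$ for all $k\in\Z$ and all compactly supported $h\in L^2$, then $\sigma_L(p)<1$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $q\le2$, and let $\kappa=0$ or $0<\kappa<\kappa_L(q)$. Inserting \eqref{eq:joint}, with $N>1+\kappa$, in the second subordination formula gives
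\begin{equation}\label{eq:poisson}
\|1_F\sqrt Le^{-t\sqrt L}1_Eh\|_2\lesssim2^{k\kappa}\big(t+\dist(E,F)\big)^{-1-\kappa}|1_Eh|_{k,q}.
\end{equation}
In particular, $T=\mM_{\sqrt L}$ belongs to $SIO^+_{1,2,1}$.

Assume the conditions of the theorem. Then $\beta<1$, so $T$ is bounded on $\mH_\beta$. This also handles the blocks with $|j-k|\le1$ and $i=0$ below. If $p<2$, take $q=p$ and $\kappa$ with $\gamma_p<\kappa+\min(1,\sigma)$. By \eqref{eq:poisson} and \eqref{eq:rule}, Proposition \ref{prop:two} applies with $a=\sigma+\kappa$ and $N=1+\kappa$.

If $p>2$, take $q=p'$ and $\kappa<\kappa_{L^*}(q)$ with $\gamma_q<1+\kappa$. The adjoint of $T$ is
\[
T^*g(s)=s^{-\beta}\int_s^\infty\sqrt{L^*}e^{-(t-s)\sqrt{L^*}}g(t)\,t^\beta dt .
\]
For $j\le k$ and $(P,P')\in\mP_{k,i}$, \eqref{eq:poisson} for $L^*$ and \eqref{eq:time} give
\[
\|1_P\Pi_jT^*\Pi_k1_{P'}g\|_{\mH_\beta}\lesssim2^{-i(1+\kappa)}2^{-(k-j)\sigma}[1_{P'}g]_{k,q}.
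\]
The blocks with $j>k$ vanish. By Proposition \ref{prop:two}, $T^*$ is bounded on $\mT^{p'}$.

Conversely, let $T$ be bounded on $\mT^p$. Lemma \ref{lem:nec} gives $\sigma>0$. If $p<2$ and $\gamma_p>\sigma$, it also gives \eqref{eq:N1} and \eqref{eq:N2} for $\sqrt L$ with $t_j=2^j$. The function $e^{-z+\sqrt z}$ is bounded on sectors of angle less than $\pi/2$, so $\|e^{-4^jL}g\|_2\lesssim\|e^{-2^j\sqrt L}g\|_2$. Hence both inequalities hold for $L$ with $t_j=4^j$, and Lemma \ref{lem:datko} gives $\sigma_L(p)<\sigma$. If $p<2$ and $\gamma_p\le\sigma$, this follows from \eqref{eq:lower}.

Finally, for $f=1_{I_k}(t)h(y)$, the mean of $Tf$ over $I_k$ is $h-G_kh$. By \eqref{eq:strip}, $G_k$ is uniformly bounded for $|\cdot|_{k,p}$. If $p<2$, apply Proposition \ref{prop:G}. If $p>2$, then $G_k^*$ is uniformly bounded for $|\cdot|_{k,p'}$, and we apply the proposition to $L^*$.
\end{proof}

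It remains to prove Proposition \ref{prop:G}. By \eqref{eq:lower} we may assume $\kappa:=\gamma_p-1>0$. Write $G=G_0$ and $\theta(d)=2^{d\kappa}\Theta_p(d)$. We need two lemmas, whose constants depend on $L$ only through ellipticity. The first says that if $Gh$ is small, then $h$ is dissipated quickly.

\begin{lemma}\label{lem:anti}
For each $\varepsilon>0$ there are $a\in\N^*$ and $\delta\in(0,1)$ with the following property. Let $P\in\mD_i$ with $2^{-i}\le\delta$, let $h\in L^2$ be supported in $P$, and let $B>0$. Assume that $2^{l\kappa}\|e^{-4^lL}h\|_2\le B$ for all $l\le i$, and that
\[
\big|\{x\in\delta^{-1}P:\ |Gh(x)|>\delta B|P|^{-1/p}\}\big|\le\delta|P|.
\]
Then $2^{(i+a)\kappa}\|e^{-4^{i+a}L}h\|_2\le\varepsilon2^{-an}B$.
\end{lemma}

\begin{lemma}\label{lem:glue}
Let $l\ge0$, $\eta>0$, and $\theta(e)\le B$ for all $e\le l$. Assume that $|1_Pg|_{0,p}\le c_P$ and $2^{l\kappa}\|e^{-4^lL}1_Pg\|_2\le\eta Bc_P$ for all $P\in\mD_l$. Then, for $r\in\{p,2\}$,
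\[
2^{l\kappa}|e^{-4^lL}g|_{l,r}\le C_1\sqrt\eta\,B\,\|(c_P)\|_{\ell^r}.
\]
\end{lemma}

With $\eta=1$, the second assumption on $g$ follows from the first.

\begin{proof}[Proof of Proposition \ref{prop:G}]
By Lemma \ref{lem:self}, it suffices to show $\theta(d)\to0$. Dyadic dilations of $A$ preserve ellipticity, $\theta$ and $C_G$. So we only need uniform estimates of $2^{d\kappa}\|e^{-4^dL}h\|_2$ for compactly supported $h$ with $|h|_{0,p}=1$. For dyadic cubes of side at least $1$, put $\mu(P)=|1_Ph|_{0,p}^p$ and $\bar\mu(P)=\mu(P)/|P|$. We disregard cubes with $\mu(P)=0$.

Given $\varepsilon$, take $a$ and $\delta$ from Lemma \ref{lem:anti}. Given $B$, call $P$ \emph{active} if
\[
E_P=\{x\in\delta^{-1}P:\ |G(1_Ph)(x)|>\delta B\bar\mu(P)^{1/p}\}
\]
has measure greater than $\delta|P|$. Suppose $2^{-i}\le\delta$ and $\theta(e)\le B$ for $e\le i+a$. Let $h'$ be the restriction of $h$ to the inactive cubes of $\mD_i$. Apply Lemma \ref{lem:anti} to each of them, with $B\mu(P)^{1/p}$ in place of $B$. A cube $P'\in\mD_{i+a}$ contains at most $2^{an}$ of them, so Lemma \ref{lem:glue} applies with $\eta=\varepsilon$ and $c_{P'}=\mu(P')^{1/p}$. It gives
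\begin{equation}\label{eq:inactive}
2^{(i+a)\kappa}|e^{-4^{i+a}L}h'|_{i+a,p}\le C_1\sqrt\varepsilon\,B.
\end{equation}

\emph{Step 1: $\theta$ is bounded.} Take $C_1\sqrt\varepsilon=\frac12$. Since $\|g\|_p\le|g|_{0,p}$, Chebyshev's inequality gives $|E_P|\le C_G^p(\delta B)^{-p}|P|$. So no cube is active once $B$ is at least some constant $B_0$. By \eqref{eq:inactive}, $\theta(d)\le\frac12\max(B_0,\sup_{e\le d}\theta(e))$ for all large $d$. Boundedness follows by induction.

\emph{Step 2: many cubes are active.} Let $B=\sup\theta$, and suppose that $\theta$ does not tend to $0$. Then there are $\theta_0>0$ and arbitrarily large $J$ such that, after a dilation, some $h$ as above satisfies $2^{J\kappa}\|e^{-4^JL}h\|_2\ge3\theta_0$. Constants may now depend on $B$ and $\theta_0$, but not on $J$. By \eqref{eq:chain} and \eqref{eq:inactive}, we can fix $\varepsilon$ so that
\[
2^{J\kappa}\|e^{-4^JL}h'\|_2\le\theta_0\qquad\text{whenever } 2^{-i}\le\delta \text{ and } i+a<J.
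\]

Let $b$ be a large integer with $2^{-b}\le\delta$. Let $\mathcal L$ be the set of positive multiples $i$ of $b$ with $i+a<J$, and $Z=\#\mathcal L$. For $i\in\mathcal L$, call $P\in\mD_i$ \emph{dense} if $\bar\mu(P)>2\bar\mu(P')$ for all its ancestors $P'\in\mD_{i'}$ with $i'\in\mathcal L$, $i'>i$.

Let $g$ be the restriction of $h$ to any family of cubes of $\mD_i$ that violate this condition at one given level $i'$. Those inside $P'\in\mD_{i'}$ satisfy $\mu(P)\le2\cdot2^{-n(i'-i)}\mu(P')$. By contractivity and Lemma \ref{lem:glue} at level $i$, with $r=2$ and $\eta=1$,
\[
\|e^{-4^{i'}L}1_{P'}g\|_2\lesssim2^{-i\kappa}\Big(\sum_P\mu(P)^{2/p}\Big)^{1/2}\lesssim2^{-i\kappa}2^{-(i'-i)\gamma_p}\mu(P')^{1/p},
\]
the sum being over the cubes of the family inside $P'$. Since $\gamma_p=\kappa+1$, Lemma \ref{lem:glue} applies at level $i'$ with $\eta\lesssim2^{-(i'-i)}$. With \eqref{eq:chain}, this gives $2^{J\kappa}\|e^{-4^JL}g\|_2\lesssim2^{-(i'-i)/2}$. Sort the active, non-dense cubes of $\mD_i$ by the first level $i'$ at which they fail, and sum over $i'\ge i+b$. If $b$ is large enough, independently of $J$, their total contribution is at most $\theta_0$.

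The cubes of $\mD_i$ that are both active and dense therefore contribute at least $\theta_0$. As $\theta(J)\le B$, their total mass $\sum\mu(P)$ is at least $(\theta_0/B)^p$. If $\mG$ is the finite family of these cubes for all $i\in\mathcal L$, then $\sum_{\mG}\mu(P)\gtrsim Z$.

\emph{Step 3: a contradiction.} By density, $\sum_{\mG}\bar\mu(P)1_P\le2\sup_{\mG}\bar\mu(P)1_P$. By activity and the weak type of the Hardy--Littlewood maximal operator, $|\bigcup P|\lesssim|\bigcup E_P|$ for every subfamily of $\mG$. Applying this to the subfamilies $\{\bar\mu(P)>\lambda\}$ and integrating in $\lambda$, we get
\[
Z\lesssim\int\sup_{\mG}\bar\mu(P)1_P\lesssim\int\sup_{\mG}\bar\mu(P)1_{E_P}\lesssim\int\Big(\sum_{\mG}|G(1_Ph)|^2\Big)^{p/2}.
\]
Let $(r_P)$ be independent random signs. By Khintchine's inequality and the hypothesis on $G$, the last integral is at most a constant times
\[
\mathbb E\,\Big|\sum_{\mG}r_P1_Ph\Big|_{0,p}^p=\sum_{Q\in\mD_0}\mu(Q)\,\mathbb E\,\Big|\sum_{P\in\mG,\,P\supset Q}r_P\Big|^p\le Z^{p/2}.
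\]
As $p<2$ and $Z\to\infty$ with $J$, this is impossible.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:glue}]
For $P,Q\in\mD_l$, the quantity $2^{l\kappa}\|1_Qe^{-4^lL}1_Pg\|_2$ is at most $\eta Bc_P$. By \eqref{eq:joint} it is also $O(Bc_P(1+2^{-l}\dist(P,Q))^{-N})$ for any $N$. Take the geometric mean of the two bounds. For large $N$, convolution with $(1+|\cdot|)^{-N/2}$ is bounded on $\ell^r(\Z^n)$, and the result follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:anti}]
Let $P_0=[0,1)^n$. Ellipticity and Poincar\'e's inequality give $c_0>0$ such that, for $g$ in the domain of $L$,
\begin{equation}\label{eq:poincare}
\Re e\,\langle Lg,g\rangle\ge c_0\|g\|_2^2-C\|g\|^2_{L^2(\R^n\setminus2P_0)}.
\end{equation}
Fix $a$ with $e^{-c_0(4^a-1)}<\varepsilon2^{-a(n+\kappa)}$, and suppose that the lemma fails for a sequence $\delta\to0$. Rescale $P$ to $P_0$, and normalise $h$ using $1+\kappa+\frac n2=\frac np$. We obtain sequences of uniformly elliptic operators $L$, of functions $h\in L^2$ supported in $P_0$, and of numbers $r=2^{-i-1}\to0$. We omit the index; limits are taken along the sequence, and bounds are uniform. With $w(s)=e^{-sL}h$, we have
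\[
\|w(s)\|_2\lesssim1+s^{-\kappa/2},\qquad\|w(1)\|_2\le1,\qquad\|w(4^a)\|_2>\varepsilon2^{-a(n+\kappa)},
\]
and $r^{-2}\int_0^re^{-t\sqrt L}h\,dt\to0$ locally in measure. Note that $\|h\|_2$ need not stay bounded.

Let $\rho=\dist(\cdot,P_0)$ and $U=\{\rho>0\}$. We claim that
\begin{equation}\label{eq:gauss}
\|1_{\{\rho\ge d\}}w(s)\|_2\lesssim(1+d^{-\kappa})e^{-cd^2/s}\qquad(d,s>0).
\end{equation}
This is clear for $s\ge d^2$. For $s<d^2$, let $v_l=\|1_{\{\rho\ge2^{-l/2}d\}}w(4^{-l}s)\|_2$. Contractivity and the Gaussian off-diagonal estimate give
\[
v_l\le v_{l+1}+Ce^{-c2^ld^2/s}\big(1+(4^{-l}s)^{-\kappa/2}\big).
\]
For each fixed $h\in L^2$, $v_l\to0$ as $l\to\infty$. Summing over $l\ge0$ proves \eqref{eq:gauss}.

By \eqref{eq:gauss}, the moments $w_k=\int_0^\infty w(s)s^{-k-3/2}ds$, $k\ge0$, are defined and bounded in $L^2_{loc}(U)$. Integrate $w'=-Lw$ by parts on $[\tau,1/\tau]$ and let $\tau\to0$, using Caccioppoli's inequality to pass to the limit. We find that $w_k$ is bounded in $W^{1,2}_{loc}(U)$ and that
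\begin{equation}\label{eq:moments}
Lw_k=-(k+\tfrac32)w_{k+1}\quad\text{weakly in }U.
\end{equation}
By the first subordination formula and $|e^{-t^2/4s}-1|\le t^2/4s$,
\[
r^{-2}\int_0^re^{-t\sqrt L}h\,dt=\frac{w_0}{4\sqrt\pi}+O(r^2)\quad\text{in }L^2_{loc}(U).
\]
Hence $w_0\to0$ locally in measure in $U$, and so in $L^2_{loc}(U)$ by Rellich's theorem. If $w_k\to0$ in $L^2_{loc}(U)$, then $\nabla w_k\to0$ in $L^2_{loc}(U)$ by \eqref{eq:moments} and Caccioppoli's inequality. So $w_{k+1}\to0$ in distributions, and again in $L^2_{loc}(U)$. Thus all moments tend to $0$.

Let $X\subset U$ be compact, so that $\|w(s)\|_{L^2(X)}\lesssim e^{-c/s}$. Polynomials in $1/s$ are dense in $L^1(e^{-c/s}s^{-3/2}ds)$, by completeness of the Laguerre polynomials. Therefore $\int\varphi(s)w(s)\,ds\to0$ in $L^2(X)$ for every $\varphi\in C_c(0,\infty)$. By analyticity, $w$ is uniformly Lipschitz in $L^2$ on compact subsets of $(0,\infty)$. It follows that $w(s)\to0$ in $L^2(X)$ for each $s>0$, and then in $L^2(\R^n\setminus2P_0)$ by \eqref{eq:gauss}.

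Now \eqref{eq:poincare}, Gronwall's lemma on $[1,4^a]$ and dominated convergence give $\limsup\|w(4^a)\|_2\le e^{-c_0(4^a-1)}$. This contradicts the choice of $a$.
\end{proof}

\subsection{Comparison with $p_-(L)$}

\begin{proof}[Proof of Proposition \ref{prop:better}]
Write $p_-=p_-(L)$. By \eqref{eq:lower} and Lemma \ref{lem:kappa}, $\kappa_L(p)=\gamma_p$ for $p_-\le p\le2$. The exponent $p=p_L(\beta)$ solves $\gamma_p=\gamma_{p_-}+1-\beta$. If $\kappa_L(1)=\gamma_{p_-}$, monotonicity gives $\kappa_L(p)=\gamma_{p_-}$ for all $p\le p_-$. Otherwise, concavity gives $\kappa_L(p)>\gamma_{p_-}$ for all $p<p_-$. The dichotomy now follows from Theorem \ref{thm:B}.

For the examples, take $L_0$ on $\R^3$ with $p_-(L_0)>1$ close to $\frac65$. Let $L=L_0-\Delta_z$ on $\R^3\times\R^{n-3}$. Then $e^{-tL}=e^{-tL_0}\otimes e^{t\Delta_z}$, so $p_-=p_-(L_0)$. Hence $p_L(0)$ is close to $\frac{6n}{5n+6}$. The norms in Lemma \ref{lem:kappa}(1) multiply under tensor products, so
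\[
\kappa_L(1)\ge3\Big(\frac1{p_-}-\frac12\Big)+\frac{n-3}2>n\Big(\frac1{p_-}-\frac12\Big).
\]
Thus the second case of (1) occurs. Moreover $\sigma_L(1)\le3(1-1/p_-)<\frac12$, and the same argument gives $\sigma_{L^*}(1)<\frac12$. By convexity in $1/p$, both $\sigma_L$ and $\sigma_{L^*}$ are less than $\frac12$ on $[1,2]$. For $\frac{2n}{2n+1}\le p\le1$ we have $\sigma_L(p)=\sigma_L(1)+n(\frac1p-1)<1$. Theorems \ref{thm:B} and \ref{thm:C} give (2).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:universal}]
We have $\gamma_{p_-(L)}>1$ for every $L$. So \eqref{eq:lower} and Theorems \ref{thm:B} and \ref{thm:C} give the ``if'' parts. Since $\kappa_L(p)\le\kappa_L(1)$ and the class of operators is stable under adjoints, the ``only if'' parts follow once we show that $\inf_A\kappa_L(1)\le1$.

Let $1<\kappa<\frac n2$, and suppose $\kappa_L(1)>\kappa$. Let $u=e^{-L^*}g$ with $\|g\|_2=1$. By Lemma \ref{lem:kappa}(1) and duality, $u$ and $L^*u$ have $L^2$ norm $O(r^\kappa)$ on every ball of radius $r$. Caccioppoli's inequality for $r\le1$, and $\|\nabla u\|_2\lesssim1$ for $r\ge1$, give $\|\nabla u\|_{L^2(B(x,r))}\lesssim r^{\kappa-1}$.

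We now use Hedberg's proof of Adams' inequality \cite{adams,hedberg}. Let $\mathsf M$ be the Hardy--Littlewood maximal operator. For every $R>0$,
\[
|u(x)|\lesssim\int\frac{|\nabla u(y)|}{|x-y|^{n-1}}\,dy\lesssim R\,\mathsf M(\nabla u)(x)+R^{\kappa-n/2}.
\]
Optimising in $R$ gives $|u|^s\lesssim\mathsf M(\nabla u)^2$, where $s=2+\frac4{n-2\kappa}>\frac{2n}{n-2}$. So $e^{-L^*}$ maps $L^2$ to $L^s$, with a bound that is invariant under dilations of $A$. By scaling and duality, $p_-(L)\le s'<\frac{2n}{n+2}$. As $s$ depends only on $n$ and $\kappa$, there is an $L$ with $p_-(L)>s'$, and for it $\kappa_L(1)\le\kappa$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{adams} D. R. Adams, \emph{A note on Riesz potentials}, Duke Math. J. 42 (1975), 765--778.

\bibitem{memoir} P. Auscher, \emph{On necessary and sufficient conditions for $L^p$-estimates of Riesz transforms associated to elliptic operators on $\R^n$ and related estimates}, Mem. Amer. Math. Soc. 186 (2007), no. 871.

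\bibitem{ah} P. Auscher, H. Hou, \emph{On well-posedness and maximal regularity for parabolic Cauchy problems on weighted tent spaces}, arXiv:2311.04844.

\bibitem{ahlr} P. Auscher, H. Hou, E. Lorist, A. Ros\'en, \emph{Form domination and tent space estimates for operators on the half-space}, arXiv:2609.29712.

\bibitem{akmp} P. Auscher, C. Kriegler, S. Monniaux, P. Portal, \emph{Singular integral operators on tent spaces}, J. Evol. Equ. 12 (2012), 741--765; arXiv:1112.4292.

\bibitem{amp} P. Auscher, S. Monniaux, P. Portal, \emph{The maximal regularity operator on tent spaces}, Commun. Pure Appl. Anal. 11 (2012), 2213--2219.

\bibitem{am} P. Auscher, M. Mourgoglou, \emph{Representation and uniqueness for boundary value elliptic problems via first order systems}, Rev. Mat. Iberoam. 35 (2019), 241--315.

\bibitem{at} P. Auscher, P. Tchamitchian, \emph{Square root problem for divergence operators and related topics}, Ast\'erisque 249 (1998).

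\bibitem{cms} R. R. Coifman, Y. Meyer, E. M. Stein, \emph{Some new function spaces and their applications to harmonic analysis}, J. Funct. Anal. 62 (1985), 304--335.

\bibitem{datko} R. Datko, \emph{Extending a theorem of A. M. Liapunov to Hilbert space}, J. Math. Anal. Appl. 32 (1970), 610--616.

\bibitem{fgku} A. Feizmohammadi, T. Ghosh, K. Krupchyk, G. Uhlmann, \emph{Fractional anisotropic Calder\'on problem on closed Riemannian manifolds}, arXiv:2112.03480.

\bibitem{hedberg} L. I. Hedberg, \emph{On certain convolution inequalities}, Proc. Amer. Math. Soc. 36 (1972), 505--510.

\bibitem{hmm} S. Hofmann, S. Mayboroda, A. McIntosh, \emph{Second order elliptic operators with complex bounded measurable coefficients in $L^p$, Sobolev and Hardy spaces}, Ann. Sci. \'Ec. Norm. Sup\'er. 44 (2011), 723--800; arXiv:1002.0792.

\bibitem{huang1} Y. Huang, \emph{Conical maximal regularity for elliptic operators via Hardy spaces}, Anal. PDE 10 (2017), 1081--1088.

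\bibitem{huang2} Y. Huang, \emph{Calder\'on--Zygmund decompositions in tent spaces and weak-type endpoint bounds for two quadratic functionals of Stein and Fefferman--Stein}, Studia Math. 239 (2017), 123--132.

\bibitem{pazy} A. Pazy, \emph{On the applicability of Lyapunov's theorem in Hilbert space}, SIAM J. Math. Anal. 3 (1972), 291--294.

\bibitem{sg} I. E. Segal, R. W. Goodman, \emph{Anti-locality of certain Lorentz-invariant operators}, J. Math. Mech. 14 (1965), 629--638.

\end{thebibliography}

\end{document}
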